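\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hl}{H^1_{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The exact obstruction to local-global divisibility\\ in elliptic curves}
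\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the obstruction to local-global divisibility by an odd prime power $p^n$, for every elliptic curve over every number field. For $p\ge5$, a point is divisible by $p^n$ at almost all places if and only if it is divisible by $p^n$ over one explicit subfield of the $p^n$-division field. We deduce that over quadratic fields only the powers of $2$ and $3$ give counterexamples. We also list all elliptic curves over the rationals whose obstruction is non-trivial for some odd integer.
\end{abstract}

\section{Introduction}

Let $\E$ be an elliptic curve over a number field $k$. A point $P\in\E(k)$ is \emph{locally divisible} by $p^n$ if $P\in p^n\E(k_v)$ for all but finitely many places $v$. Dvornicich and Zannier \cite{DZ} asked when such a point lies in $p^n\E(k)$. For the multiplicative group, the Grunwald--Wang theorem describes the locally divisible elements exactly. For elliptic curves, the known results are sufficient conditions and examples. In this article we give an exact description for every odd $p$.

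Put $G_n=\Gal(k(\E[p^n])/k)$.

\begin{defn}
A \emph{reflection} is an element $g\in G_n$ of $p$-power order which fixes a point of exact order $p^n$. If $p=2$, we also require $\det g\equiv1\pmod 4$. We denote by $R$ the normal subgroup generated by the reflections and by $L\subseteq k(\E[p^n])$ its fixed field.
\end{defn}

\begin{thm}\label{points}
Let $p\ge5$. A point $P\in\E(k)$ is locally divisible by $p^n$ if and only if $P\in p^n\E(L)$. For $p=3$, it is locally divisible by $3^n$ if and only if $P\in3^n\E(L)\cap3\E(k)$.
\end{thm}

The problem is governed by the local cohomology group $\Hl(G_n,\E[p^n])$, formed by the classes which vanish on all cyclic subgroups of $G_n$. Inflation identifies it with the group of classes in $H^1(k,\E[p^n])$ which vanish at almost all places. If it is trivial, the local-global principle holds for points \cite{DZ}. In that case the Tate--Shafarevich group also lies in $p^nH^1(k,\E)$, which is the subject of a question of Cassels (see \cite{CS} and \cite[Theorem 2.1]{Cre}). If it is not trivial, there is a counterexample over a finite extension of $k$ \cite{DZ3}.

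Paladino, Ranieri and Viada \cite{PRV1,PRV2} gave criteria for the triviality of this group when $k\not\supseteq\Q(\zeta_p+\zeta_p^{-1})$. They deduced that over $\Q$ it vanishes for all $p\ge5$; another proof is in \cite{LW}. Counterexamples over $\Q$ exist for $p=2$ \cite{DZ2} and for $p=3$ \cite{Cre}. Ranieri \cite{Ran} determined the groups $G_1$ which are compatible with a counterexample, and Creutz and Lu \cite{CL} studied curves with complex multiplication. Recently Alessandr\`i and Paladino \cite{AP} gave a finer sufficient condition, again for $k\not\supseteq\Q(\zeta_p+\zeta_p^{-1})$, with examples showing that it cannot be dropped. Our main result computes the group with no hypothesis on $k$ or $\E$.

\begin{thm}[Main Theorem]\label{main}
Let $\E$ be an elliptic curve over a number field $k$. Regard $H=H^1(\Gal(L/k),\E(L)[p^n])$ as a subgroup of $H^1(k,\E[p^n])$.
\begin{enumerate}
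\item If $p\ge5$, then $\Hl(G_n,\E[p^n])=H$.
\item If $p=3$, then $\Hl(G_n,\E[3^n])$ is the kernel of the map $H\to H^1(k,\E[3])$ induced by multiplication by $3^{n-1}$.
\item If $p=2$, then $2\Hl(G_n,\E[2^n])\subseteq H$ and $4H\subseteq\Hl(G_n,\E[2^n])$.
\end{enumerate}
\end{thm}

The following consequences show the arithmetic nature of the obstruction.

\begin{cor}\label{arith}
Let $p\ge5$.
\begin{enumerate}
\item Suppose that $\zeta_p\in k$ and $\E(k)[p]\ne0$. Then $\Hl(G_n,\E[p^n])=0$ if and only if the trace $\E(L)[p^n]\to\E(k)[p^n]$ is surjective.
\item Let $F$ be the field cut out by the semisimplification of $\E[p]$. If $\Hl(G_n,\E[p^n])\neq0$, then $p$ divides the class number of $F$, or $\E$ has potentially supersingular reduction at a place above $p$.
\end{enumerate}
\end{cor}

We give two applications. The first concerns the minimal set of primes which admit counterexamples. Creutz and Lu \cite{CL} excluded the prime $7$ over quadratic fields, and observed that the exact bound was unknown in every degree greater than one. We find that in degree two the minimal set is $\{2,3\}$. The hardest case is $p=5$ over $\Q(\sqrt5)$, where the criteria of \cite{PRV1,PRV2,AP} do not apply.

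\begin{thm}\label{quadratic}
If $k$ is a quadratic field and $p\ge5$, then $\Hl(G_n,\E[p^n])=0$ for every elliptic curve $\E$ over $k$ and every $n$.
\end{thm}

The second application settles the only odd prime left over $\Q$. For $u\in\Q\setminus\{0,-3\}$ put
\[
\E_u\colon\ y^2+(u^3+27)xy+(u^3+27)^2y=x^3,\qquad \E_u'=\E_u/\la(0,0)\ra,
\]
and let $f_u=X^3-uX^2+(u-3)X+1$. Up to signs, this is the simplest cubic of Shanks \cite{Sha}.

\begin{thm}\label{list}
Let $\E$ be an elliptic curve over $\Q$ and let $n\ge2$. The group $\Hl(G_n,\E[3^n])$ has order $3$ if $\E$ is isomorphic to one of the following curves, and is trivial otherwise:
\begin{enumerate}
\item $\E_u$, with $f_u$ irreducible over $\Q$;
\item $\E'_u$, with $f_u$ having splitting field $\Q(\zeta_9+\zeta_9^{-1})$;
\item $y^2+dy=x^3$ with $d\in\Q^*$, provided that $n\ge3$ if $d$ is a cube;
\item $x^3+y^3=d$ with $d\in\Q^*$, where neither $3d$ nor $9d$ is a cube;
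\item $y^2+y=x^3-30x+63$, provided that $n\ge4$.
\end{enumerate}
\end{thm}

With \cite{PRV2}, this determines the obstruction over $\Q$ for every curve and every odd integer. Several curves of the list appear as examples in \cite{Cre,LW,CL}. To prove that the list is complete we use the classification of $3$-adic images in \cite{RSZ}.

The Main Theorem rests on a computation with products of three reflections. It was suggested by \cite[Section 5]{PRV2}, where the local conditions are tested on well chosen products of triangular matrices. For $p=2$ we do not obtain an exact formula. The examples in the last section show that part 1 of Theorem \ref{main} is false for $p=2$ and for $p=3$.

\section{Notation and known results}

We write $M=\E[p^n]$ and $G=G_n$. The group $G$ acts on the right on $M^\vee={\rm Hom}(M,\Z/p^n\Z)$ by $\varphi g=\varphi\circ g$. An element of $M$ or $M^\vee$ is \emph{primitive} if it has order $p^n$. A cocycle $Z$ \emph{satisfies the local conditions} if $Z_g\in(g-1)M$ for all $g$, that is, if its class lies in $\Hl(G,M)$. The next lemma is standard.

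\begin{lem}\label{standard}
\begin{enumerate}
\item A cocycle $Z$ satisfies the local conditions if and only if $\varphi(Z_g)=0$ whenever $g$ has $p$-power order and $\varphi g=\varphi$.
\item Such a cocycle is a coboundary on each subgroup whose $p$-Sylow subgroup is cyclic. Its reduction modulo $pM$ is a coboundary on $G$.
\item If $p$ is odd and $H^1(G,M)\neq0$, then $G_1$ contains no scalar other than $1$, and the $p$-Sylow subgroup of $G$ is normal.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction to a $p$-Sylow subgroup is injective, and $(g-1)M$ is the annihilator of $\{\varphi:\varphi g=\varphi\}$. This gives 1 and the first claim of 2. The reduction of $Z$ factors through $G_1$, whose $p$-Sylow subgroup is cyclic, so the second claim follows.

A scalar $\neq1$ in $G_1$ lifts to a scalar in $G$, and then $H^1(G,M)=0$ by Sah's lemma. If the $p$-Sylow subgroup is not normal, then $G_1$ contains $\SL_2(\F_p)$, hence $-1$.
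\end{proof}

When the $p$-Sylow subgroup of $G$ is normal, we denote it by $S$. Then $R\subseteq S$, and the fixed field of $S$ is the field $F$ of Corollary \ref{arith}.

By the theory of elementary divisors, three conditions on $g\in G$ are equivalent: $g$ fixes a primitive element of $M$; $g$ fixes a primitive element of $M^\vee$; the group $(g-1)M$ is cyclic. Hence a reflection can be written as
\[
g=1+v\otimes\psi,\qquad\text{that is}\qquad g(m)=m+\psi(m)v,
\]
with $v\in M$ primitive and $\psi\in M^\vee$. As $\det g=1+\psi(v)$, we have $\psi(v)\equiv0$ modulo $p$ (modulo $4$ if $p=2$). We fix such an expression for each reflection and let $\Lambda\subseteq M^\vee$ be the subgroup generated by all the $\psi$. Then $M^R$ is the annihilator of $\Lambda$. By Nakayama's lemma, two of the $\psi$ suffice to generate $\Lambda$.

\begin{lem}\label{powers}
Let $g=1+v\otimes\psi$ be a reflection and let $Z$ be a cocycle with $Z_g=tv$. For every $s\in\Z/p^n\Z$ there is a power $h$ of $g$ such that $h=1+s\,v\otimes\psi$ and $Z_h=stv$.
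\end{lem}

\begin{proof}
Put $w=1+\psi(v)$, so that $gv=wv$. Both formulas hold for $h=g^r$ with $s=1+w+\dots+w^{r-1}$. Lift $w$ to an integer congruent to $1$ modulo $p$ (modulo $4$ if $p=2$). The map $r\mapsto 1+w+\dots+w^{r-1}$ then preserves $p$-adic distances, so it is surjective modulo $p^n$.
\end{proof}

The following result will be used only for Theorem \ref{quadratic}.

\begin{thm}[{\cite[Lemma 6 and the proof of Theorem 4]{PRV2}}]\label{prv}
Suppose that $k\not\supseteq\Q(\zeta_p+\zeta_p^{-1})$ and $\Hl(G,M)\neq0$. Then $\E[p]\cong\Z/p\Z\oplus\mu_p$. In a basis which diagonalizes a complement of $S$, the group $G$ is generated by its diagonal, upper unipotent and lower unipotent matrices.
\end{thm}

\section{Plan of the proof of the Main Theorem}

The proof consists of two inclusions, which are established in Section \ref{props}. Proposition \ref{down} says that a cocycle satisfying the local conditions is a coboundary on $R$. Proposition \ref{up} is the converse. Both need a correction at small primes. We first deduce from them the general results of the introduction.

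\begin{proof}[Proof of Theorems \ref{main} and \ref{points}]
By inflation and restriction, $H=H^1(G/R,M^R)$ is the kernel of $H^1(G,M)\to H^1(R,M)$. Multiplication by $p^{n-1}$ identifies $M/pM$ with $\E[p]$. So Theorem \ref{main} follows from Propositions \ref{down} and \ref{up} and from Lemma \ref{standard}(2).

The group $H$ is also the kernel of $H^1(k,M)\to H^1(L,M)$. Hence the Kummer class of $P$ lies in $H$ if and only if $P\in p^n\E(L)$. Its image in $H^1(k,\E[p])$ vanishes if and only if $P\in p\E(k)$. This gives Theorem \ref{points}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arith}]
In part 1, $G/R$ is a $p$-group. A finite module over a finite $p$-group is cohomologically trivial as soon as one of its Tate cohomology groups vanishes (Gasch\"utz \cite{Gas}, Uchida \cite{Uch}). So $H=0$ if and only if $\widehat H^0(G/R,M^R)=0$, as claimed.

In part 2, Lemma \ref{standard}(3) and Theorem \ref{main} show that $S$ is normal and $S\ne R$. So $L/F$ is a non-trivial $p$-extension. Let $g\in S$ belong to an inertia group at a finite place $v$.

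If $v\nmid p$ and the reduction is potentially good, then $g^{24}=1$, so $g=1$. Suppose that the reduction is potentially multiplicative, or that $v\mid p$ and it is potentially ordinary. Then $M$ has a cyclic quotient of order $p^n$ on which inertia acts by a character of order dividing $12$. Thus $g$ fixes a primitive element of $M^\vee$ and is a reflection.

Therefore $L/F$ is unramified outside the potentially supersingular places above $p$. If there are none, class field theory shows that $p$ divides the class number of $F$.
\end{proof}

\section{The two main Propositions}\label{props}

\begin{lem}\label{three}
Let $Z$ satisfy the local conditions. For $i=1,2,3$, let $g_i=1+v_i\otimes\psi_i$ be reflections and write $Z_{g_i}=t_iv_i$. Suppose that $\sum\lambda_i\psi_i=0$, with $\lambda_i\in\Z/p^n\Z$. Then $\sum\lambda_it_i=0$ if $p$ is odd, and $2\sum\lambda_it_i=0$ if $p=2$.
\end{lem}

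\begin{proof}
Let $p$ be odd. Given $\varphi_0\in M^\vee$, put $\varphi_i=\varphi_{i-1}+\lambda_i\psi_i$ for $i=1,2,3$. Then $\varphi_3=\varphi_0$.

We can choose $\varphi_0$ so that the three values $\varphi_{i-1}(v_i)$ are units. Indeed, each requirement excludes an affine line of $M^\vee/pM^\vee\cong\F_p^2$. Three lines cover this plane only if $p=3$ and they are parallel and distinct. If our lines are parallel, the $v_i$ are proportional modulo $p$. Then $\psi_j(v_i)\equiv0\pmod p$ for all $i,j$, and the lines coincide.

Apply Lemma \ref{powers} to $g_i$ with $s_i=\lambda_i/\varphi_{i-1}(v_i)$. We obtain powers $h_i$ of $g_i$ such that
\[
\varphi_{i-1}h_i=\varphi_i,\qquad \varphi_{i-1}(Z_{h_i})=\lambda_it_i .
\]
The product $h=h_1h_2h_3$ fixes $\varphi_0$. The local condition for $h$ gives
\[
0=\varphi_0(Z_h)=\varphi_0\bigl(Z_{h_1}+h_1Z_{h_2}+h_1h_2Z_{h_3}\bigr)=\sum_i\varphi_{i-1}(Z_{h_i})=\sum_i\lambda_it_i .
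\]

For $p=2$ we repeat the argument with $2\lambda_i$ in place of $\lambda_i$, so that all the $\varphi_i$ are congruent modulo $2$. If two of the $v_i$ are congruent modulo $2$, choose $\varphi_0$ odd on all three. Otherwise choose $\varphi_0(v_1)=2$ and $\varphi_0(v_2)=1$; then $\varphi_0(v_3)$ is odd. In both cases the equations $s_i\varphi_{i-1}(v_i)=2\lambda_i$ can be solved.
\end{proof}

\begin{pro}\label{down}
Let $Z$ satisfy the local conditions. If $p$ is odd, $Z$ is a coboundary on $R$. If $p=2$, the same holds for $2Z$.
\end{pro}

\begin{proof}
Let $p$ be odd. For each reflection $g=1+v_g\otimes\psi_g$ write $Z_g=t_gv_g$. Choose reflections $g_1,g_2$ such that $\psi_{g_1},\psi_{g_2}$ generate $\Lambda$. By Lemma \ref{three} with $\lambda_3=0$, there is a homomorphism $t\colon\Lambda\to\Z/p^n\Z$ with $t(\psi_{g_i})=t_{g_i}$ for $i=1,2$. By the same lemma with $g_3=g$ and $\lambda_3=-1$, we have $t(\psi_g)=t_g$ for every reflection $g$.

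The homomorphism $t$ extends to $M^\vee$, so it is the evaluation at some $m\in M$. Then $Z_g=\psi_g(m)v_g=(g-1)m$ for all reflections $g$, and hence for all $g\in R$. For $p=2$, replace $t_g$ by $2t_g$.
\end{proof}

\begin{pro}\label{up}
Let $Z$ be a cocycle of $G$ which vanishes on $R$. If $p=3$, assume also that its reduction modulo $3M$ is a coboundary. If $p$ is odd, $Z$ satisfies the local conditions. If $p=2$, the same holds for $4Z$.
\end{pro}

\begin{proof}
Let $p$ be odd. Let $g$ have $p$-power order and let $\varphi\neq0$ satisfy $\varphi g=\varphi$. We prove $\varphi(Z_g)=0$ by descending induction on the order of $\varphi$. If $\varphi$ is primitive, then $g$ is a reflection and $Z_g=0$.

Suppose that $\varphi$ is not primitive. Lift $g$ to $\GL_2(\Z_p)$ and put $X=g-1$. Then $X$ is nilpotent modulo $p$, so $X^2=(\tr X)X-\det X\in p\Z_p[X]$. It follows that
\[
1+g+\dots+g^{p-1}=\sum_{i=1}^{p}\binom pi X^{i-1}=pW,\qquad W\in\Z_p[X].
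\]
If $W$ is invertible, choose $\varphi'$ with $p\varphi'=\varphi W^{-1}$. Its order is larger than that of $\varphi$, and
\[
\varphi'(g^p-1)=\varphi(g-1)=0,\qquad \varphi'(Z_{g^p})=\varphi'(pWZ_g)=\varphi(Z_g).
\]
So $\varphi(Z_g)=0$ by induction.

For $p\ge5$ we have $W\in1+X\Z_p[X]$, so $W$ is invertible. For $p=3$ we have
\[
W=\Bigl(1-\frac{\det X}{3}\Bigr)+\Bigl(1+\frac{\tr X}{3}\Bigr)X,
\]
which is invertible unless $\det X\equiv3\pmod9$. In this last case $M/XM$ has order $3$, so $\varphi$ vanishes on $3M$. Then $\varphi(Z_g)=0$ by the additional assumption.

Let $p=2$. The induction applies to the elements $g\equiv1\pmod4$, because $W=1+X/2$ is then invertible. For any $g$ of $2$-power order we have $g^4\equiv1\pmod 4$. So $Z$ is a coboundary on $\la g^4\ra$, and by corestriction $4Z$ is a coboundary on $\la g\ra$.
\end{proof}

\section{Criteria for the triviality of the local cohomology}\label{criteria}

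From now on $p$ is odd, except in the last example.

\begin{lem}\label{vanish}
Suppose that the $p$-Sylow subgroup $S$ of $G$ is normal. Then $S/R$ acts faithfully on $M^R$. Consequently $\Hl(G,M)=0$ if $S$ acts trivially on $M^R$, or if $M^R$ is cyclic. The latter holds when some reflection is non-trivial modulo $p$.
\end{lem}

\begin{proof}
Let $g_i=1+v_i\otimes\psi_i$, for $i=1,2$, be reflections such that $\psi_1,\psi_2$ generate $\Lambda$. Since $g_1g_2\in S$, its trace is congruent to $2$, so $\psi_1(v_2)\psi_2(v_1)\equiv0\pmod p$. Say $\psi_1(v_2)\equiv0$. Choose $\varphi$ such that $\varphi(v_1)$ and $\varphi(v_2)$ are units. By Lemma \ref{powers}, the elements $\varphi g_1^{r_1}g_2^{r_2}$ fill the coset $\varphi+\Lambda$.

If $g\in S$ is trivial on $M^R$, then $\varphi g\in\varphi+\Lambda$. So $\varphi g=\varphi h$ for some $h\in R$. Then $gh^{-1}$ is a reflection, and $g\in R$. This proves faithfulness.

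In the first case of the statement, $S=R$. In the second, $S/R$ is a $p$-subgroup of $(\Z/p^m\Z)^*$ acting on $\Z/p^m\Z$, and its $H^1$ vanishes \cite[Lemma 9.1.4]{NSW}. In both cases $H=0$, and we apply Theorem \ref{main}.
\end{proof}

Let $\cG$ be the image of Galois on the $p$-adic Tate module. A cocycle $\cG\to M$ which satisfies the local conditions vanishes on the kernel of $\cG\to G$. So we may compute the local cohomology with $\cG$.

Suppose that $k$ is real and that $\cG=\cS\rtimes\la\tau\ra$, where $\cS$ is a pro-$p$ group and $\tau$ is a complex conjugation. Let $e_1,e_2$ be eigenvectors of $\tau$ with eigenvalues $1,-1$. Up to scaling, the $\cG$-stable lattices are the $\la e_1,p^re_2\ra$, with $r$ in a finite interval. They are the Tate modules of the curves isogenous to $\E$. We denote by $\ell$ the length of this interval. As $\cS$ has a fixed vector modulo $p$, we have $\ell\ge1$. The interior lattices are those on which $\cS$ acts trivially modulo $p$.

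If $\ell=1$, we can take the two lattices to be $T=\la e_1,e_2\ra$ and $T'=\la e_1,pe_2\ra$. The first belongs to a curve with a rational point of order $p$, the second to its quotient by that point. On $T$, the elements of $\cS$ have the form
\begin{equation}\label{iwahori}
g=\begin{pmatrix}1+pa&b\\ pc&1+pd\end{pmatrix},\qquad a,b,c,d\in\Z_p .
\end{equation}
The reductions $\bar b,\bar c\colon\cS\to\F_p$ are non-zero homomorphisms. They cut out the $p$-division fields of the first and of the second curve. For $g\in\cS$, the element $x=g\tau g^{-1}\tau$ satisfies
\begin{equation}\label{odd}
\det x=1,\qquad\tau x\tau=x^{-1},\qquad \bar b(x)=2\bar b(g),\qquad\bar c(x)=2\bar c(g).
\end{equation}

\begin{lem}\label{indep}
If $\ell=1$ and $\bar b,\bar c$ are linearly independent, the local cohomology of both curves is trivial for all $n$.
\end{lem}

\begin{proof}
Let $I$ be the group of all matrices \eqref{iwahori} of determinant $1$. It is topologically generated by $\sm1101$ and $\sm10p1$, since the triangular decomposition of their product has diagonal part ${\rm diag}(1+p,(1+p)^{-1})$. So $(\bar b,\bar c)$ is the projection of $I$ onto its Frattini quotient. By \eqref{odd}, the group $\cS\cap I$ maps onto that quotient, hence $I\subseteq\cS$. One of the two generators is non-trivial on $T/pT$ and the other on $T'/pT'$. We conclude by Lemma \ref{vanish}.
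\end{proof}

\section{Quadratic fields}

\begin{lem}\label{local}
Let $p\ge5$ and let $K/\Q_p$ have ramification index at most $2$. Let $\E/K$ satisfy $\E[p]\cong\Z/p\Z\oplus\mu_p$ as a module for inertia. Then $\E$ is not potentially supersingular. Moreover, the $p$-adic image of inertia contains commuting elements $\sigma,\rho$ with the following properties: $\sigma$ has order prime to $p$ and distinct eigenvalues in $\F_p$ modulo $p$, and the eigenvalues of $\rho$ are $1$ and a generator of $1+p\Z_p$.
\end{lem}

\begin{proof}
Suppose that $\E$ is potentially supersingular. It has good reduction over an extension $K'$ of $K^{\rm ur}$ whose absolute ramification index $e$ divides $8$ or $12$. Normalize the valuation of $K'$ by $v(p)=e$ and consider the Newton polygon of $[p](X)/X$ in the formal group. A rational point of order $p$ has valuation at least $1>e/(p^2-1)$. So the polygon has a break at $(p-1,w)$, for an integer $w$ with $0<w<e$.

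Thus $p-1$ points of order $p$ have valuation $(e-w)/(p-1)$, and the others have valuation $w/(p^2-p)<1$. The rational point is of the first kind, so $p-1$ divides $e-w$. The extension $K'(\E[p])/K'$ is tame, so $p$ divides $w$. Hence $e=(p-1)i+pj$ with $i,j\ge1$. This forces $e=9$ or $e\ge13$, a contradiction.

Therefore inertia acts in triangular form with characters $\chi\varepsilon^{-1}$ and $\varepsilon$, where $\chi$ is cyclotomic and $\varepsilon$ has order prime to $p$. Choose $\gamma$ in the image of inertia such that $\chi(\gamma)$ generates the image of $\chi$, which contains $(\Z_p^*)^2$. Its eigenvalues modulo $p$ are $1$ and $\chi(\gamma)\not\equiv1$. We take for $\sigma$ and $\rho$ the prime-to-$p$ part and the pro-$p$ part of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Suppose that $\Hl(G,M)\ne0$. By Lemma \ref{standard}, we have $G=S\rtimes\Delta$, where $\Delta$ has order prime to $p$ and contains no scalar other than $1$.

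Assume first that $(p,k)\ne(5,\Q(\sqrt5))$. Then Theorem \ref{prv} and Lemma \ref{local} apply. Choose the cyclic group $\Delta$ so that it contains $\sigma$, and diagonalize it. Then $\rho$ is diagonal. Any diagonal element of $S$ is the product of a power of $\rho$ and a matrix with a diagonal entry equal to $1$, so it lies in $R$. The unipotent triangular matrices of $G$ are also reflections. By Theorem \ref{prv}, the order of $G/R$ is prime to $p$. This contradicts Theorem \ref{main}.

Now let $p=5$ and $k=\Q(\sqrt5)$. The determinant maps $\Delta$ onto $\{\pm1\}$. Its kernel has odd order prime to $5$, so it has order $1$ or $3$.

If the order is $3$, then $\E[5]$ is irreducible, $S$ acts trivially on it, and $G_1\cong\Delta$ is the symmetric group on three letters. The inertia group at $\sqrt5$ in $G_1$ is cyclic with non-trivial determinant, so it has order $2$. Thus Lemma \ref{local} applies. The reflection $\rho$ shows that $\Lambda$ contains $5\varphi$ for a primitive $\varphi$. By irreducibility, $\Lambda\supseteq5M^\vee$. So $M^R\subseteq\E[5]$, contradicting Lemma \ref{vanish}.

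We are left with $\cG=\cS\rtimes\la\tau\ra$ and $F=\Q(\zeta_5)$. This field has class number one. By Corollary \ref{arith}, the curves isogenous to $\E$ are potentially supersingular at $\sqrt5$. By Lemma \ref{local} we have $\ell=1$. In view of Lemma \ref{indep}, it remains to show that $\bar b$ and $\bar c$ are independent.

The curve with Tate module $T$ has an equation $y^2+(1-t)xy-ty=x^3-tx^2$ with $t\in k$. Its quotient by $\la(0,0)\ra$ has $5$-division field $F(\sqrt[5]t)$ (see \cite[Section 1]{Fis}). The twist of this quotient by $F/k$ also has a rational point of order $5$; let $t'$ be its parameter. Then $\bar c$ and $\bar b$ cut out $F(\sqrt[5]{t})$ and $F(\sqrt[5]{t'})$.

Put $\eta=(1+\sqrt5)/2$. The usual coordinate on $X_0(5)$ is
\[
h=t-11-\frac1t=\frac{(t-\eta^5)(t+\eta^{-5})}{t},\qquad\text{with}\qquad j=\frac{(h^2+10h+5)^3}{h}.
\]
The values $h,h'$ attached to $t,t'$ are exchanged by the Fricke involution, so $hh'=125$. Normalize $v(\sqrt5)=1$. Both $j$-invariants have positive valuation, so $v(h)$ and $v(h')$ are positive, with sum $6$. In particular $t$ and $t'$ are units. Since $\eta^5+\eta^{-5}=5\sqrt5$ has valuation $3$, we get $v(h)=2v(t-\eta^5)$, and likewise for $t'$. Hence
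\[
\{v(t\eta^{-5}-1),\ v(t'\eta^{-5}-1)\}=\{1,2\}.
\]
A fifth power $z$ in $\Q_5(\sqrt5)$ with $v(z-1)>0$ satisfies $v(z-1)\ge3$. So $t$ and $t'$ are independent modulo fifth powers in $k$, and also in $F$. Thus $\bar b$ and $\bar c$ are independent.
\end{proof}

\section{Powers of $3$ over the rationals}

In this section we prove Theorem \ref{list}. Let $k=\Q$, $p=3$ and $n\ge2$. By Lemma \ref{standard} we may assume that $-1\notin G_1$. This holds for all the curves of the list, since each is isogenous to a curve with a rational point of order $3$. Then $G_1\cap\SL_2(\F_3)$ has odd order, so $\cG=\cS\rtimes\la\tau\ra$ as in Section \ref{criteria}. The fixed field of $\cS$ is $\Q(\zeta_3)$.

\subsection{Curves with complex multiplication}

The pro-$3$ group $\cS$ fixes the field of complex multiplication, which is therefore $\Q(\zeta_3)$. Put $\cO=\Z_3[\zeta_3]$. We identify the rational Tate module with $\Q_3(\zeta_3)$, in such a way that $\tau$ is the conjugation. Then $\cS\subseteq\mu_3\times(1+3\cO)$.

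The curves with $j=0$ under consideration are $A_d\colon y^2+dy=x^3$ and its quotient $B_d\colon x^3+y^3=d$ by $\la(0,0)\ra$. By the theory of complex multiplication, $\cS=1+3\cO$ for $A_1$, and $\Q(A_1[3^\infty])$ is the maximal abelian extension of $\Q(\zeta_3)$ unramified outside $3$. The curve $A_d$ is the twist of $A_1$ by $\sqrt[3]d$. So there are three possibilities:
\begin{itemize}
\item if $d$ is a cube, then $\cS=1+3\cO$;
\item if $3d$ or $9d$ is a cube, then $\cS$ is the graph of a non-trivial homomorphism $1+3\cO\to\mu_3$;
\item otherwise $\cS=\mu_3\times(1+3\cO)$.
\end{itemize}

Suppose that $d$ is not a cube. There is $x\in\cS$, inverted by $\tau$, such that $x-1$ is a uniformizer of $\cO$. Put $W=M^x$. This group has order $3$ and is fixed by $\cS$. The element $\tau$ acts on it by $1$ for $A_d$ and by $-1$ for $B_d$.

By Lemma \ref{standard}(2), a class in $\Hl$ contains a cocycle which vanishes on $\la\tau,x\ra$. Since $\cS$ is abelian, this cocycle takes values in $W$. So it is a $\tau$-equivariant homomorphism $\cS/\la x\ra\cS^3\to W$. Conversely, such a homomorphism factors through $G$, because $\cS^3=1+9\cO$. It satisfies the local conditions, because every non-zero $\cO$-submodule of $M$ contains $W$. It is a coboundary only if it is zero, because $M^x=M^{\cS}$.

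The even part of $\cS/\la x\ra\cS^3$ under $\tau$ has order $3$. The odd part has order $3$ if $\mu_3\subseteq\cS$ and is trivial otherwise. This proves the theorem for $A_d$ and $B_d$.

The curves with $j=54000$ are $2$-isogenous to $A_2$ or $B_2$. They are $\E_3$ and $\E_3'$, so both have local cohomology of order $3$. This agrees with the theorem, since $f_3$ has discriminant $81$.

Suppose now that $d$ is a cube. The stable lattices are $T_i=\Z_3\oplus3^{1-i}\sqrt{-3}\,\Z_3$, for $0\le i\le3$. The lattices $T_1,T_2,T_3$ belong to $B_1$, $A_1$ and $y^2+y=x^3-30x+63$. This case includes all the remaining curves with complex multiplication, which have $j=-12288000$. We have $\cS=\la4\ra\times\la y\ra$ topologically, where $y$ is inverted by $\tau$ and $y-1$ generates the ideal $3\sqrt{-3}\,\cO$.

Write $M=3^{-n}T_i/T_i$. The group $C=M^{\la\tau,y\ra}$ is generated by $3^{-\min(i,n)}$. A class in $\Hl$ contains a cocycle $Z$ vanishing on $\la\tau,y\ra$. It is determined by $Z_4\in C\cap3M$, and it is a coboundary if and only if $Z_4\in3C$. So $\Hl$ has order at most $3$, and it is trivial unless $n>i\ge1$.

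If $n>i\ge1$, put $Z_g=(4^r-1)3^{-i-1}$ for $g\in4^r\la\tau,y\ra$. This is a cocycle and $Z_4$ generates $C$. Let $g=4^ry^s\ne1$. The non-zero terms of $g-1=4^r(y^s-1)+(4^r-1)$ have valuations of different parity in $\cO$, so $z=(4^r-1)/(g-1)$ lies in $\cO\subseteq T_i$. Thus $3^{-i-1}z\in M$ and $Z_g=(g-1)3^{-i-1}z$. Hence $\Hl$ has order $3$, as stated.

\subsection{Reduction to the curves $\E_u$ and $\E_u'$}

Let $\E$ have no complex multiplication. It has a rational $3$-isogeny. By \cite[Corollary 1.3.1]{RSZ}, the modular curve of $\pm\cG$ has genus zero, and its level divides $9$ with one exception, of level $27$. The exceptional curve covers $X_0(9)$ (it is $27A^0$-$27a$ in \cite{SZ}). Therefore
\begin{equation}\label{level}
\text{if $\ell=1$, then $\cG$ contains every matrix congruent to $1$ modulo $9$.}
\end{equation}
Since $X_0(27)$ has genus one, we also have $\ell\le2$.

Suppose that $\ell=2$. On the middle lattice, write the elements of $\cS$ as $1+3\sm abcd$. The homomorphisms $\bar b$ and $\bar c$ are non-zero, because $\ell<3$. As in \eqref{odd}, they remain non-zero on $\cS\cap\SL_2(\Z_3)$. The dense subgroup $\cS\cap\SL_2(\Z)$ has genus zero and is contained in $\Gamma(3)$, so it is generated by unipotent elements. Hence $\cS$ contains a unipotent element with $\bar b\ne0$ and one with $\bar c\ne0$.

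On each outer lattice, one of these elements is non-trivial modulo $3$. On the middle lattice they give $\Lambda=3M^\vee$, since $\Lambda$ is stable under $\tau$; so $M^R=\E[3]$. By Lemma \ref{vanish}, the local cohomology of all three curves is trivial.

Suppose that $\ell=1$. By Lemma \ref{indep} we may assume that $\bar c=\pm\bar b$. Either $\E$ has an equation $y^2+xy+sy=x^3$, of discriminant $s^3(1-27s)$, or it is the quotient of such a curve by $\la(0,0)\ra$, of discriminant $s(1-27s)^3$. So $\bar b$ and $\bar c$ are the Kummer characters of $1-27s$ and $s$, up to sign. Thus $s(1-27s)$ or $(1-27s)/s$ is a cube.

The first case is impossible, because the only affine rational points of $Y(1-Y)=X^3$ have $X=0$. In the second, $1/s=u^3+27$, so $\E$ is $\E_u$ or $\E_u'$. Conversely, for $u\ne0,-3$ the number $u^3+27$ is not a cube, so these curves have $\ell=1$ and $\bar c=\pm\bar b$. The parameter $s$ is determined by the curve, so by the previous subsection they have complex multiplication only for $u=3$.

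\begin{lem}\label{shanks}
For $\E_u$ we have $\bar c=-\bar b$. In the notation \eqref{iwahori}, the map $\kappa=a-b^2\bmod 3$ extends to a homomorphism $\cG\to\F_3$, which cuts out the splitting field of $f_u$.
\end{lem}

\begin{proof}
By specialization, it suffices to prove this for $\E_u$ over $\Q(u)$. At $u=-3$ the curve has potentially good reduction and $\bar b$ is ramified. So an element $g$ of order $3$ has $\bar b(g)\ne0$. From $3=\det(g-1)=9ad-3bc$ we get $\bar c=-\bar b$. Matrix multiplication now shows that $\kappa$ is a homomorphism on $\cS$. It is invariant under $\tau$, so it extends to $\cG$. It is non-zero, since the scalar $4$ occurs for $u=3$.

The character $\kappa$ can ramify only where $u=0$, $u=\infty$ or $u^3=-27$. It is unramified at the rational places, whose residue field does not contain $\zeta_3$. Over $\Q((1/u))$ both $s$ and $1-27s$ are cubes, so $\bar b=\bar c=0$ there. The curve is then a Tate curve, and $(0,0)$ reduces to the singular point. So the decomposition group fixes a linear form on $T$ which is a unit on $e_1$. This gives $a\equiv0\pmod3$. Hence $\kappa$ is split at $\infty$ and unramified outside the place $u^2-3u+9=0$.

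There is at most one cyclic cubic extension of $\Q(u)$ with these two properties. Indeed, two of them would produce one which is unramified everywhere, hence constant, and split at $\infty$. The polynomial $f_u$ has discriminant $(u^2-3u+9)^2$ and defines the cover $u=(X^3-3X+1)/(X^2-X)$. So its splitting field has both properties.
\end{proof}

\subsection{The local cohomology of $\E_u$ and $\E_u'$}

Let $u\ne3$. Applying \eqref{level} to both curves, we see that $\cS$ contains the normal subgroup
\[
\cK=\begin{pmatrix}1+9\Z_3&3\Z_3\\ 9\Z_3&1+9\Z_3\end{pmatrix}.
\]
Its image in $G$ is generated by reflections. Choose $x$ as in \eqref{odd} with $\bar b(x)\ne0$. By Lemma \ref{shanks}, $\det(x-1)\equiv3$ and $\tr x\equiv-1\pmod9$, so $1+x+x^2\equiv0\pmod9$. We get
\[
\cS/\cK=\la x\ra\times D,
\]
where $x$ has order $3$, and $D\subseteq\F_3^2$ is the group of pairs $(a,d)$ such that ${\rm diag}(1+3a,1+3d)\in\cS$.

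The character $\kappa$ and the cubic character of conductor $9$ both vanish on $x$. On $D$ they are $a$ and $a+d$, and the latter is non-zero. By Lemma \ref{shanks}, the splitting field of $f_u$ is $\Q(\zeta_9+\zeta_9^{-1})$ if and only if $(0,1)\notin D$.

For either curve, let $m_1,m_2$ be the basis of $M$ given by the eigenvectors of $\tau$. Put $N=M^{\cK}$ and $W=M^x$. Then $(x-1)N=\E[3]$, and
\[
\begin{array}{lll}
N=\la3^{n-2}m_1,\,3^{n-1}m_2\ra,& W=\la3^{n-1}m_1\ra&\text{for }\E_u,\\[2pt]
N=\la3^{n-1}m_1,\,3^{n-2}m_2\ra,& W=\la3^{n-1}m_2\ra&\text{for }\E'_u.
\end{array}
\]
By Proposition \ref{down}, $\Hl$ is contained in $H^1(\cG/\cK,N)$. Represent one of its classes by a cocycle $Z\colon\cG/\cK\to N$ with $Z_\tau=0$. For $\delta\in D$ we have
\begin{equation}\label{rel}
\tau Z_\delta=Z_\delta,\qquad\tau Z_x=-x^{-1}Z_x,\qquad(x-1)Z_\delta=(\delta-1)Z_x .
\end{equation}
If $\delta=(0,1)$ lies in $D$, the local condition gives $Z_\delta\in\la m_1\ra\cap\la m_2\ra=0$. If $Z_x\in\E[3]$, we can change $Z$ by a coboundary from $N$ so that it vanishes on $\la\tau,x\ra$. By \eqref{rel}, it is then a homomorphism $D\to W^\tau$.

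\medskip
\emph{The curve $\E_u$.} Here $\tau$ and $x$ act trivially on $N/\E[3]$, so $Z_x\in\E[3]$ by \eqref{rel}. By the preceding remarks, the class of $Z$ is a multiple of that of $g\mapsto\kappa(g)3^{n-1}m_1$.

This cocycle satisfies the local conditions. Indeed, if $\bar b(g)\ne0$, then $(g-1)M\supseteq3M\supseteq W$. If $\bar b(g)=0$, then $(g-1)3^{n-2}m_1=\kappa(g)3^{n-1}m_1$. Since $\kappa(x)=0$ and $M^x=M^{\cS}$, it is a coboundary only if $\kappa=0$. So $\Hl$ has order $3$ if $f_u$ is irreducible, and is trivial otherwise.

\medskip
\emph{The curve $\E_u'$.} Here $W^\tau=0$. So the class of $Z$ is determined by $Z_x$ modulo $\E[3]$, and $\Hl$ has order at most $3$. An element $\delta=(a,d)$ acts on $N$ as $1+3d$. If $Z_x\notin\E[3]$, then \eqref{rel} shows that $Z_\delta\ne0$ whenever $d\ne0$. So a non-trivial class can exist only if $(0,1)\notin D$.

Assume that $(0,1)\notin D$. Put $Z_\tau=0$ and $Z_x=(1+x)3^{n-2}m_2$. Let $Z_\delta$ be the unique element of $\la3^{n-1}m_1\ra$ with $(x-1)Z_\delta=3dZ_x$. It is additive in $\delta$, the relations \eqref{rel} hold, and $1+x+x^2$ kills $N$. So we obtain a cocycle of $\cG/\cK$, whose class is non-trivial because $Z_x\notin\E[3]$.

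Let $g\in\cS$. If $\bar b(g)\ne0$, then $(g-1)M=\la3m_1,m_2\ra\supseteq N$. If $\bar b(g)=0$ and $Z_g\ne0$, the image $(a,d)$ of $g$ in $D$ has $d\ne0$, hence also $a\neq0$. Then $(g-1)M=3M$ contains $Z_g$. So the local conditions hold. This completes the proof of Theorem \ref{list}.\qed

\section{Three examples}

Every subgroup of $\GL_2(\Z/p^n\Z)$ occurs as $G_n$ for some elliptic curve over some number field, so it suffices to give the groups.

\medskip
\emph{A group without reflections.} Let $p\ge5$ and consider the subgroup of $\GL_2(\Z/p^2\Z)$ studied in \cite[Section 6]{PRV2}. Its elements of $p$-power order are the matrices $g=1+p\sm{b}{mc}{c}{b}$, where $m$ is a fixed non-square modulo $p$. For $g\ne1$ we have $(g-1)M=pM$, so $R=1$. Thus $L=k(\E[p^2])$, and every class in $H^1(G,M)$ satisfies the local conditions.

\medskip
\emph{The prime $3$.} Let $G=\la\zeta_3\ra$ act on $M=\Z[\zeta_3]/3^n$, with $n\ge2$. Then $R=1$, and $H\cong M/(\zeta_3-1)M$ has order $3$. But $\Hl(G,M)=0$, because $G$ is cyclic. So the additional condition in part 2 of Theorem \ref{main} is needed.

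\medskip
\emph{The prime $2$.} Let $G\subset\GL_2(\Z/8\Z)$ consist of the matrices $1+4X$, with $X$ symmetric over $\F_2$. It is elementary abelian, with basis the three reflections $g_i=1+4v_iv_i^{\,t}$, where $v_1,v_2,v_3$ are the non-zero vectors of $\F_2^2$. So $R=G$ and $H=0$.

Let $Z\colon G\to4M$ be the homomorphism with $Z_{g_1}=4v_1$ and $Z_{g_2}=Z_{g_3}=0$. It satisfies the local conditions, since every other non-zero symmetric matrix is invertible. It is not a coboundary, since a vector fixed by $g_2$ and $g_3$ lies in $2M$ and is then fixed by $g_1$. So the factor $2$ in Lemma \ref{three} and in Theorem \ref{main} cannot be removed.

\end{document}
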